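\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Mod{\mathcal{M}_{sec\geq 0}}

\title[Moduli spaces of nonnegatively curved metrics on products]{Moduli space of nonnegatively curved metrics on products with $S^2\times S^2\times S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every closed nonnegatively curved manifold $N$, we prove that the moduli space of metrics of nonnegative sectional curvature on $S^2\times S^2\times S^3\times N$ has infinitely many connected components. Hence every fundamental group which occurs in nonnegative curvature occurs with infinitely many components, in all large dimensions. The components are separated by a rigidity theorem for families of flat tori.
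\end{abstract}

\maketitle

\section{Introduction}

We show that one fixed seven-dimensional factor turns any closed nonnegatively curved manifold into a manifold whose moduli space of nonnegatively curved metrics has infinitely many components.

Manifolds are assumed to be connected. For a closed manifold $M$ we write $\mathcal R_{sec\geq 0}(M)$ for the set of metrics with $sec\geq 0$, with the $C^\infty$-topology, and $\Mod(M)$ for its quotient by the diffeomorphism group.

The first closed manifolds for which $\Mod$ has infinitely many path components were found in dimension $7$ with the invariant of Kreck and Stolz \cite{KS93,KPT05}. Dessai, Klaus and Tuschmann \cite{DKT18} gave simply connected examples in all dimensions $4k+3\geq 7$. Relative $\eta$-invariants led to examples with fundamental group $\Z_2$, first in dimension $5$ \cite{DG21,GW22} and then, in the work of Dessai \cite{D22}, in all dimensions $4k+1\geq 9$. These invariants come from positive scalar curvature, and they do not survive multiplication with, say, a round sphere. Products with flat manifolds were treated by Tuschmann and Wiemeler \cite{TW22} by means of the splitting theorem. Our result needs no assumption on the second factor.

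\begin{theorem*}
\begin{enumerate}
\item Let $N$ be any closed manifold, possibly a point, which admits a metric with $sec\geq 0$. Then $\Mod(S^2\times S^2\times S^3\times N)$ has infinitely many connected components.
\item Let $\Gamma$ be the fundamental group of a closed manifold with $sec\geq0$. In every sufficiently large dimension $n$ there are infinitely many closed manifolds $M$ with fundamental group $\Gamma$ and pairwise nonisomorphic integral cohomology rings such that $\Mod(M)$ has infinitely many connected components. If $\Gamma$ is trivial or $\Z_2$, this holds for every $n\geq 9$.
\end{enumerate}
\end{theorem*}

The hypothesis on $\Gamma$ is clearly necessary, and every finite group satisfies it. The case $\Gamma=\Z_2$, $n=4k+1$ recovers the statement on sectional curvature in \cite{D22}. We do not extend the statement on positive Ricci curvature proved there.

Our metrics come from infinitely many descriptions of $S^2\times S^2\times S^3$ as a quotient of $(S^3)^3$ by a two-torus. Torus quotients of products of three-spheres were used for other purposes in \cite{T03,KPT05}. Each of them is a polar manifold in the sense of \cite{GZ12}: it is swept out by totally geodesic flat tori and has a cube as orbit space. We prove that, under an arithmetic condition on the weights, these flats persist throughout the connected component of the metric, also after multiplication with $N$. No symmetry is assumed for the other metrics in the component.

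The starting point is the classical fact that the first variation of curvature has mean zero on a totally geodesic flat torus \cite{B66,BDS72,S87}. The closest earlier rigidity theorem known to us is due to Burago and Qiu \cite{BQ26}, who combine this fact with interpolation to prove local rigidity of products of two bumpy two-spheres. Flats alone do not imply rigidity, as the positively curved metrics of Brendle and Hung \cite{BH26} on $S^2\times S^2$ show. Indeed, Liu and Xu \cite{LX26} have constructed positive curvature on $S^2\times S^2\times S^3$ itself, whereas every metric in our components has planes of zero curvature at every point.

In Section \ref{family} we introduce the torus quotients, and in Section \ref{diffeo} we identify some of them up to diffeomorphism. The rigidity theorem is stated in Section \ref{curvature} and proved in Sections \ref{curvature}--\ref{openclosed}. The main theorem is deduced in the last section.

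\section{A family of torus quotients}\label{family}

We label the coordinates of $(S^3)^k\subset\C^{2k}$ by pairs $f=(i,\epsilon)$ with $1\leq i\leq k$ and $\epsilon\in\{0,1\}$, and call $i$ the \emph{index} of $f$. Let the torus $K=T^j$ act on $z_f$ with weight $\alpha_f\in\Z^j$.

\begin{defn}
The system $\alpha$ is \emph{admissible} if $K$ acts freely on $(S^3)^k$ and every nontrivial integral relation $\sum\chi_f\alpha_f=0$ has two coefficients, with different indices, of absolute value at least $2$.
\end{defn}

Let $\alpha$ be admissible. The manifold $Z=Z_\alpha:=(S^3)^k/K$ is simply connected, and its submersion metric has $sec\geq0$. The torus $T:=T^{2k}/K$, with Lie algebra $\mathfrak t$, acts on $Z$. It is generated by the images $\lambda_f$ of the coordinate circles. Its characters are the relations $\chi$ above, and $\chi$ has weight $\chi_f$ on $\lambda_f$.

Fix a closed manifold $N$. Put $M:=Z\times N$ and $F:=(\R/2\pi\Z)^k\times T$, and define
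$$\Phi:F\times N\to M,\qquad \Phi(x,\theta,p):=\big(\theta\cdot[\sin x_1,\cos x_1,\dots,\sin x_k,\cos x_k],\,p\big).$$
We call the maps $\Phi(\cdot,\theta,p)$ \emph{flats}. The orbit space $Z/T$ is the cube $I:=[0,\pi/2]^k$, whose center we denote by $o$. The part of $M$ over the interior $I^\circ$ is identified by $\Phi$ with $I^\circ\times T\times N$. We identify $f=(i,\epsilon)$ with the facet $\{x_i=\epsilon\pi/2\}$. Under $\Phi$, reflecting $x$ in $f$ has the same effect as multiplying $\theta$ by $\lambda_f(-1)$.

Let $\partial_i:=d\Phi(\partial/\partial x_i)$, a section of $\Phi^*TM$. The action fields of $\lambda_{i,0}$ and $\lambda_{i,1}$ have the form $\sin x_i\cdot e_{i,0}$ and $\cos x_i\cdot e_{i,1}$ with smooth sections $e_f$. The $\partial_i$, the $e_f$ and $TN$ span $\Phi^*TM$ everywhere. We regard $dx_i$ as the smooth section of $\Phi^*T^*M$ which is dual to $\partial_i$ in the submersion metric. The function $\rho_i:=\sin^2x_i$ and the vector field $U_i:=\sin 2x_i\cdot\partial_i$ are smooth on $M$. Note that
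\begin{equation}\label{rotate}
\text{over $f=(i,\epsilon)$ the circle $\lambda_f$ fixes $\Phi$ and all $\partial_l$, $l\neq i$, and rotates $\partial_i$ with weight one.}
\end{equation}

For a vertex $v$ of $I$ let $T_v$ be the product of the circles $\lambda_f$ with $v\in f$. Since $K$ acts freely, $T_v$ is a $k$-dimensional subtorus, and we choose a splitting $T=T_v\times T'_v$. Put $y_i:=|x_i-v_i|$, let $I_v\subset I$ be the box where all $y_i\leq\pi/3$, and let $M_v$ be the part of $M$ over $I_v$. Then
$$M_v\cong\{w\in\C^k \mid |w_i|\leq\pi/3\}\times T_v'\times N,\qquad w_i=y_ie^{\sqrt{-1}\theta_i},$$
where the $\theta_i$ are the angles of $T_v$. Let $E_i:=y_i\,\partial/\partial y_i$ and $E:=\sum E_i$. On $M_v$ we have $U_i=u_iE_i$ and $d\rho_i=u_iy_i\,dy_i$, where $u_i=\pm\sin(2y_i)/y_i$ is a smooth nowhere vanishing function of $\rho_i$.

The condition on relations will be used only through the following lemma. Let $V$ be a finite-dimensional Euclidean space. For each facet $f$ and each character $\chi\neq0$ let $P_f(\chi)$ be a projection of $V$ which depends only on $f$ and $|\chi_f|$ and vanishes if $|\chi_f|\geq2$. Assume that the projections of facets with different indices commute. Let $P_f$ be the corresponding Fourier multiplier on $L^2(T,V)$, with $P_f(0):=0$. Put $P_v:=\prod_{f\ni v}P_f$, and let $v^*$ be the vertex opposite to $v$.

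\begin{lemma}\label{cube}
Let $G^v\in L^2(T,V)$ be functions of mean zero, one for each vertex, such that $\|(1-P_f)(G^v-G^{v'})\|\leq\varepsilon$ whenever $v,v'\in f$. Then any two of the functions $G^v-P_v(G^v-G^{v^*})$ differ by at most $C\varepsilon$, where $C$ does not depend on the $G^v$.
\end{lemma}

\begin{proof}
By Parseval's identity we may consider one Fourier coefficient $\chi\neq0$ at a time. We write $\approx$ for equality up to the permitted error. Call $f$ large if $|\chi_f|\geq2$. There are large facets $f_1,f_2$ with different indices. They meet, and every large facet meets one of them. Hence there is a $G$ with $G^v\approx G$ for all vertices $v$ which lie in a large facet. For such vertices $P_v=0$.

Suppose $v$ lies in no large facet. Then $v$ has neighbors $v_1\in f_1$ and $v_2\in f_2$, and $v^*\in f_1$. Every facet $f\ni v$ contains $v_1$ or $v_2$, so $(1-P_f)(G^v-G)\approx0$. Thus $(1-P_v)(G^v-G)\approx 0$, and $G^v-P_v(G^v-G^{v^*})\approx G$ in this case too.
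\end{proof}

\section{Diffeomorphism types}\label{diffeo}

Let $S(a,b)$ be the group of unit quaternions with the $T^2$-action $(s,t)\cdot q=s^aqt^b$. Its weights are $(a,b)$ and $(a,-b)$. Let $\mathsf x,\mathsf y$ be the standard generators of $H^2(BT^2)$.

\begin{lemma}\label{exchange}
Suppose that $a_1b_2$ and $a_2b_1$ are coprime and of opposite parity. Put $\Delta:=|a_1^2b_2^2-a_2^2b_1^2|$ and $P:=S(a_1,b_1)\times S(a_2,b_2)$. If $(a,b)\equiv(a',b')\bmod\Delta$, there is an equivariant diffeomorphism $P\times S(a,b)\to P\times S(a',b')$ of the form $(z,q)\mapsto(z,u(z)\,q\,u'(z))$.
\end{lemma}

\begin{proof}
The numbers $a_1b_2\pm a_2b_1$ are coprime, so any three weights of $P$ generate $\Z^2$. Hence $T^2$ acts freely on $P$ outside four orbits, whose isotropy groups have orders dividing $\Delta$. In the rational equivariant cohomology of $P$ both Euler classes $a_i^2\mathsf x^2-b_i^2\mathsf y^2$ vanish. Therefore $\mathsf x^2=\mathsf y^2=0$.

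We need a map $u:P\to S^3$ with $u((s,t)z)=s^{a'}u(z)s^{-a}$, that is, a nowhere vanishing invariant section of the sum of the line bundles with weights $(a'-a,0)$ and $(a'+a,0)$. Such a section exists near the four orbits, because the first weight is trivial on their isotropy groups. The rest of $P/T^2$ is a connected oriented $4$-manifold with boundary, and the only obstruction to extending the section is the relative Euler number. By Chern--Weil theory this is the integral of $(a'^2-a^2)\mathsf x^2$ over the orbifold $P/T^2$, which is zero. The map $u'$ is obtained in the same way.
\end{proof}

Call a list of positive integers \emph{sparse} if every nontrivial integral relation among its entries has at least two coefficients of absolute value $\geq3$.

\begin{lemma}\label{sparse}
Let $n_1,\dots,n_m$ be sparse, $m\leq3$, and let $q_i>1000$ be distinct primes with $q_i\mid n_i$. Let $n,\Delta>0$ be prime to all $q_i$. Then there are infinitely many primes $q\equiv1\bmod\Delta$ for which $n_1,\dots,n_m,nq$ is sparse.
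\end{lemma}

\begin{proof}
We require that $snq+\sum_{l\neq i}s_ln_l\not\equiv0\bmod q_i$ whenever $1\leq|s|\leq2$ and $|s_l|\leq2$. This excludes at most $100$ residues of $q$ modulo each $q_i$. Dirichlet's theorem gives infinitely many such primes with $q\equiv 1\bmod\Delta$ and $q>2\sum n_l$.

Consider a relation $snq+\sum s_ln_l=0$ with at most one coefficient of absolute value $\geq3$. If $s\neq0$, the size of $q$ forces some $|s_i|\geq3$, and reduction modulo $q_i$ gives a contradiction. So $s=0$ and the relation is trivial.
\end{proof}

Let $L_{a,b}$ be the complex line bundle over $S^2\times S^2$ with Chern class $a\mathsf x+b\mathsf y$. Let $Y^7_{a,b}$ be the sphere bundle of $L_{a,0}\oplus L_{0,b}$, and let $B^6_{a,b}$ be the projective bundle of $\C\oplus L_{a,b}$.

\begin{proposition}\label{examples}
Each of the following manifolds is diffeomorphic to $Z_\alpha$ for a sequence of admissible systems $\alpha$, with fixed $k$ and $j$, whose largest $j\times j$ minor tends to infinity in absolute value:
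\begin{enumerate}
\item $S^2\times S^2\times S^3$;
\item $Y_{a,b}\times S^3$ and $B_{a,b}\times S^3$, for suitable arbitrarily large primes $a,b$.
\end{enumerate}
Moreover, $T$ contains an involution $\iota$ acting freely on $Z_\alpha$ such that the diffeomorphism type of $Z_\alpha/\iota$ is constant along the sequence.
\end{proposition}

\begin{proof}
We build two sparse lists $a_1,a_2,a_4,a_3$ and $b_1,b_2,b_4,b_3$ with Lemma \ref{sparse}. Each new prime is chosen larger than $1000$ and than all numbers considered before.

Let $a_1$ be a prime and $b_1$ twice a prime, and put $\Delta_1:=|a_1^2-b_1^2|$. Let $a_2$ be $\Delta_1$ times a prime, and let $b_2\equiv1\bmod\Delta_1$ be a prime. Then $a_1b_2$ and $a_2b_1$ are coprime and of opposite parity. So $\Delta_2:=|a_1^2b_2^2-a_2^2b_1^2|$ is odd and prime to $a_1a_2b_1b_2$. Next choose primes $a_4=a$ and $b_4=b$. Finally choose primes $a_3\equiv b_3\equiv1\bmod\Delta_2$. Only this last choice varies along the sequence, and we let $a_3\to\infty$.

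Four applications of Lemma \ref{exchange}, with the factors suitably ordered, give equivariant diffeomorphisms
\begin{align*}
S(1,0)\times S(0,1)\times S(0,0)&\cong S(1,0)\times S(0,1)\times S(1,1)\\
&\cong S(a_1,b_1)\times S(0,1)\times S(1,1)\\
&\cong S(a_1,b_1)\times S(a_2,b_2)\times S(1,1)\\
&\cong S(a_1,b_1)\times S(a_2,b_2)\times S(a_3,b_3).
\end{align*}
So the last action is free with quotient $S^2\times S^2\times S^3$. A relation among its weights amounts to
$$\sum(\chi_{i,0}+\chi_{i,1})a_i=0=\sum(\chi_{i,0}-\chi_{i,1})b_i.$$
If $|\chi_f|\leq 1$ outside one index, sparseness gives $\chi=0$. Hence the system is admissible. One of its minors is $\pm(a_1b_3+a_3b_1)$.

For $Y_{a,b}\times S^3$ we add a fourth sphere with weights $(a,0)$ and $(0,b)$. For $B_{a,b}\times S^3$ we add a third circle to $K$, acting trivially on the first three spheres, and a fourth sphere with weights $(0,0,1)$ and $(a,b,1)$. Admissibility follows from sparseness as before.

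Let $\iota$ be induced by $-1$ on the third sphere. An element of $T^2$ with a fixed point on the product of the first two spheres has odd order, so $\iota$ acts freely. The diffeomorphisms of Lemma \ref{exchange} which change $(a_3,b_3)$ commute with $\iota$.
\end{proof}

\section{Nonnegative sectional curvature and adapted metrics}\label{curvature}

We return to $M=Z_\alpha\times N$ with $\alpha$ admissible.

\begin{defn}
A metric $g$ on $M$ is \emph{adapted} if $g(U_i,\cdot)=c_i\,d\rho_i$ for constants $c_i>0$, and the projection $\pi:M\to N$ is a Riemannian submersion for some metric on $N$. Let $\mathcal C_\alpha\subset\mathcal R_{sec\geq0}(M)$ be the set of metrics which are isometric to an adapted one.
\end{defn}

The product of the submersion metric on $Z_\alpha$ with any metric on $N$ is adapted. Adapted metrics need not be $T$-invariant.

\begin{theorem}\label{rigidity}
The set $\mathcal C_\alpha$ is open and closed in $\mathcal R_{sec\geq0}(M)$. If $g\in\mathcal C_\alpha$, then the $j\times j$ minors of $\alpha$ are bounded by a constant which depends only on $k$ and the isometry class of $g$.
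\end{theorem}

We first measure the failure of a metric $g$ to be adapted. Means over $F\times N$ are taken with Haar measure on $F$ and a fixed density on $N$. Let $\bar c_i(p)$ be the mean of $g(\partial_i,\partial_i)$ over $F\times\{p\}$, and let $c_i$ be the mean of $\bar c_i$. Define a metric $\gamma$ on $N$ by letting $|\sigma|^2_\gamma$, for $\sigma\in T_p^*N$, be the mean of $|\pi^*\sigma|^2_g$ over $F\times\{p\}$. The \emph{defect} $\Omega(g)$ consists of the $1$-forms $g(U_i,\cdot)-c_i\,d\rho_i$ and the quadratic form $|\pi^*\sigma|_g^2-|\sigma|_\gamma^2$ on $\pi^*T^*N$. It vanishes exactly if $g$ is adapted.

Let $\|\cdot\|_m$ denote $C^m$-norms. Fix a metric $g_0$ and $\varepsilon_0>0$ such that $\|g-g_0\|_0\leq\varepsilon_0$ implies $g\geq g_0/2$. Put
$$\mathcal U_d:=\{g\in\mathcal R_{sec\geq0}(M)\mid\|g-g_0\|_d\leq\varepsilon_0\},\qquad\delta:=\|\Omega(g)\|_d.$$
For a tensor $h$ constructed from $g$ we write $h=O(\delta^a)$ if the following holds: for all $m$ and $\varepsilon>0$, and all sufficiently large $d$, there is a constant $C$ with $\|h\|_m\leq C\delta^{a-\varepsilon}$ on $\mathcal U_d$. The same loss of $\varepsilon$ is allowed when $O(\delta^a)$ appears in a pointwise inequality.

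All tensors to which we apply this notation are bounded in $C^m$ on $\mathcal U_d$ for large $d$. By the interpolation inequalities it therefore \emph{suffices to check $h=O(\delta^a)$ in the $L^1$-norm}. In particular, for functions on $F\times N$,
\begin{equation}\label{mean}
h\geq-O(\delta^a)\text{ and $h$ has mean zero}\quad\Longrightarrow\quad h=O(\delta^a).
\end{equation}

Put $s:=\min_i|\sin2x_i|$. On $\{s>0\}$ the map $\Phi$ is a local diffeomorphism. There a section of $\Phi^*TM$ which is $O(\delta^a)$ lifts to a vector field with coefficients bounded by $O(\delta^a)s^{-1}$ and first derivatives bounded by $O(\delta^a)s^{-2}$. To deal with these poles we use that, by the mean value theorem,
\begin{equation}\label{layer}
h=O(\delta^a),\ \ h\geq-O(\delta^{a+b})\text{ on }\{s\geq\delta^b\}\quad\Longrightarrow\quad h\geq-O(\delta^{a+b})\text{ everywhere.}
\end{equation}

Finally, let $X,V$ be gradient fields, and put $A=|X|^2$, $B=|V|^2$ and $Q=\langle X,V\rangle$. From $2\nabla_XX=\nabla A$, $2\nabla_VV=\nabla B$ and $2\nabla_XV=\nabla Q+[X,V]$ one obtains
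\begin{equation}\label{formula}
\begin{split}
R(X,V,V,X)={}&\tfrac12XXB+\tfrac12VVA-\tfrac12(XV+VX)Q\\
&+\tfrac14|\nabla Q|^2-\tfrac14\langle\nabla A,\nabla B\rangle-\tfrac34|[X,V]|^2.
\end{split}
\end{equation}
This is a version of the curvature formula of \cite{MMM12}; see also \cite[Lemma 1.2]{LX26}.

\begin{lemma}\label{basic}
We have $g(\partial_i,\cdot)=c_i\,dx_i+O(\delta)$ and $\nabla_{\partial_i}\partial_l=O(\delta)$. Moreover,
\begin{equation}\label{inverse}
c_ic_l\langle dx_i,dx_l\rangle=2c_i\delta_{il}-g(\partial_i,\partial_l)+O(\delta^2).
\end{equation}
\end{lemma}

\begin{proof}
Dividing a smooth section by $\sin x_i$ or $\cos x_i$ costs one derivative if the quotient is smooth. So the first statement follows by dividing $g(U_i,\cdot)-c_i\,d\rho_i$ by $\sin2x_i$. By the Koszul formula for $\Phi^*g$, the inner products of $\nabla_{\partial_i}\partial_l$ with the $\partial_m$, the action fields and $TN$ are $O(\delta)$. Another division gives the same for the $e_f$, and the second statement follows. For (\ref{inverse}), expand the inner product of $g(\partial_i,\cdot)-c_i\,dx_i$ and $g(\partial_l,\cdot)-c_l\,dx_l$.
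\end{proof}

For a vector field $\beta$ let $\beta^o(\theta,p)\in\mathfrak t\oplus T_pN$ be its component tangent to $\{o\}\times T\times N$ at $(o,\theta,p)$.

\begin{lemma}\label{fields}
Let $v,v'$ be vertices, possibly equal. Let $\beta$ be a vector field on $M_v\cap M_{v'}$ such that $[U_i,\beta]$ and $\beta\rho_i$ are $O(\delta^a)$ for all $i$.
\begin{enumerate}
\item If $v,v'\in f$, then $\beta^o$ is $\lambda_f$-invariant up to $O(\delta^a)$.
\item If $\beta^o=O(\delta^a)$, then $\beta=O(\delta^a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the chart $M_v$ we have $[E_i,\beta]=O(\delta^a)$. So each coefficient $h$ of $\beta$ satisfies $(E_i-m)h=O(\delta^a)$, where $m=1$ for the $w_i$-components and $m=0$ for the others.

If $v_i=v_i'$, then $w_i$ ranges over a disk. Every derivative $h'$ of $h$ of order $m+1$ in $w_i$ satisfies $(E_i+1)h'=O(\delta^a)$, and integration along rays gives $h'=O(\delta^a)$. Also $mh=O(\delta^a)$ at $w_i=0$. Hence, up to $O(\delta^a)$, the $w_i$-component of $\beta$ is real linear in $w_i$ and the other components do not depend on $w_i$. The linear map is skew up to $O(\delta^a)$, since $\beta|w_i|^2=O(\delta^a)$. This proves (1).

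It also shows that $\beta$ is controlled, up to $O(\delta^a)$, by its values on $|w_i|=\pi/4$. If $v_i\neq v_i'$, then $w_i$ ranges over an annulus, and the same follows by integrating the equation for $h$ along rays. Applying this to each $i$ in turn proves (2).
\end{proof}

The next lemma controls the factor $N$.

\begin{lemma}\label{base}
\begin{enumerate}
\item Let $u$ be a function on $N$ with bounded derivatives, and let $Y$ be its $\gamma$-gradient. Then $\nabla(u\circ\pi)=\tilde Y+O(\delta^{1/2})$, where $\tilde Y$ is the sum of $Y$ and the action field of a map $N\to\mathfrak t$.
\item $\bar c_i=c_i+O(\delta^{9/8})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $V:=\nabla(u\circ\pi)$ and $u':=|Y|_\gamma^2$, so that $B=|V|^2=u'\circ\pi+O(\delta)$.

(1) Apply (\ref{formula}) with $X=\nabla\rho_i=U_i/c_i+O(\delta)$. Then $Q=V\rho_i=O(\delta)$, and $A$ is a function of $\rho_i$ up to $O(\delta)$. So all terms on the right except the last are $O(\delta)$. Since $sec\geq0$, we get $[U_i,V]=O(\delta^{1/2})$. By Lemma \ref{fields}(1), $V^o$ agrees with its $T$-mean up to $O(\delta^{1/2})$. The $N$-component of this mean is $Y+O(\delta)$. Now subtract the vector field defined by the mean from $V$ and apply Lemma \ref{fields}(2).

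(2) Apply (\ref{formula}) on $\{s>0\}$ with $X=\nabla x_i=\partial_i/c_i+O(\delta)$. The functions $A-1/c_i$, $Q$ and $XB=dB(X)$ are smooth on all of $F\times N$ and are $O(\delta)$. Let $\tilde Y'$ be the field which (1) assigns to $u'$. We regard $\tilde Y$ and $\tilde Y'$ as $F$-invariant vector fields on $F\times N$. Dropping the last term of (\ref{formula}), we obtain
$$0\leq h+O(\delta^{3/2})s^{-3},\qquad h:=\tfrac1{2c_i}\partial_i(XB)+\tfrac12\tilde Y\tilde YA-\tfrac1{c_i}\partial_i\tilde YQ-\tfrac14\tilde Y'A=O(\delta).$$
By (\ref{layer}) with $b=1/8$ we have $h\geq-O(\delta^{9/8})$ everywhere.

Let $\bar A:N\to\R$ be the $F$-mean of $A$. Since the $\gamma$-gradient of $u'$ is $2\nabla^\gamma_YY$, the $F$-mean of $h$ equals $\frac12\mathrm{Hess}_\gamma\bar A(Y,Y)$. Letting $u$ run through a bounded set of linear functions for an embedding of $N$ in Euclidean space, we get $\mathrm{Hess}_\gamma\bar A\geq-O(\delta^{9/8})$. Integration along minimal geodesics from a maximum point shows that $\bar A$ is constant up to $O(\delta^{9/8})$. By (\ref{inverse}) the same holds for $\bar c_i$.
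\end{proof}

\section{Reduction of the defect}\label{reduction}

In this section we show that a diffeomorphism makes the defect superlinearly small. Let $\varphi_\xi$ be the flow of the vector field $\xi$ at time $-1$, and put $\kappa:=1/100$.

\begin{proposition}\label{step}
There are an integer $d\geq2$ and constants $C,C_m$ such that every $g\in\mathcal U_d$ admits a smooth vector field $\xi$ with
$$\|\xi\|_2\leq C\delta^{1/2},\qquad\|\xi\|_m\leq C_m(1+\|g\|_{m+d})\ \text{ for all }m,\qquad\|\Omega(\varphi_\xi^*g)\|_0\leq C\delta^{1+\kappa}.$$
\end{proposition}

\begin{proof}
We construct $\xi=\xi_1+\xi_2=O(\delta)$ with $\Omega(\varphi_\xi^*g)=O(\delta^{65/64})$. This gives the first and third estimate. The construction is a finite composition of fixed linear operators with bounded loss of derivatives, pointwise algebraic operations, and one pullback by a flow. These operations satisfy tame estimates (see \cite[II.2]{H82}), which gives the second estimate. We fix a partition of unity $\psi_v$ by smooth functions of $\rho_1,\dots,\rho_k$ supported in the interiors of the $M_v$.

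\medskip\noindent
\emph{Step 1: Local correction along the flats.}
Consider on each flat the symmetric tensor $D_{il}:=g(\partial_i,\partial_l)-\bar c_i\delta_{il}$. For constant vectors $X,Y\in\R^k$, Lemma \ref{basic} and the Gauss equation give $R(X,Y,Y,X)=R'_D(X,Y)+O(\delta^2)$, where
$$R'_D(X,Y):=XY\,D(X,Y)-\tfrac12XX\,D(Y,Y)-\tfrac12YY\,D(X,X).$$
This function has mean zero. By (\ref{mean}), $R'_D=O(\delta^2)$.

For a $1$-form $\eta$ on Euclidean space put $(S\eta)_{bc}:=\partial_b\eta_c+\partial_c\eta_b$. We claim that there is a smooth $1$-form $\eta^v=O(\delta)$ on $M_v$ such that
\begin{equation}\label{local}
S\eta^v=D+O(\delta^2)\quad\text{on the flats, over }I_v.
\end{equation}
We use real coordinates $w^b$ on $\C^k$ and treat $T_v'\times N$ as a parameter. Let $h$ be the restriction of $g-\sum\bar c_i|dw_i|^2$ to the $w$-directions. The form $\mu:=h(E,\cdot)$ is the restriction of $\sum u_i^{-1}(g(U_i,\cdot)-\bar c_i\,d\rho_i)$, so it is $O(\delta)$. Let $\mu^{(1)}$ be its part linear in $w$, and put
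$$\phi(w):=\frac12\int_0^1\mu(E)(tw)\frac{dt}{t^2},\qquad
\eta^v_b(w):=\frac12\mu^{(1)}_b(w)+\int_0^1(\mu_b-\partial_b\phi)(tw)\frac{dt}{t^2}.$$
Since $h$ is symmetric, $\mu(E)$ and $\mu_b-\partial_b\phi$ vanish to second order at $w=0$. So both expressions are smooth. They satisfy $2(E-1)\phi=\mu(E)$ and $(E-1)\eta_b^v=\mu_b-\partial_b\phi$. Hence $\eta^v(E)-\phi$ is annihilated by $E-2$. Its quadratic part vanishes, so it is zero. It follows that $S\eta^v(E,\cdot)=\mu$.

In the chart, the flats are real linear subspaces of $\C^k$ with linear coordinates $y_i$. On each of them $D':=D-S\eta^v$ satisfies $D'(E,\cdot)=0$ and $R'_{D'}=R'_D$. Differentiating the first identity gives, for constant $Y$,
$$-\tfrac12E(E+1)\big(D'(Y,Y)\big)(y)=R'_D(X,Y)(y)\big|_{X=y}.$$
Since $D'(0)=0$, integration along rays gives $D'=O(\delta^2)$. This proves (\ref{local}).

\medskip\noindent
\emph{Step 2: Patching.}
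Let $V$ be the space of Killing forms on $\R^k$, that is, the kernel of $S$. For a $1$-form $\beta$ defined over a point $x\in I$, let $J_x\beta:T\times N\to V$ assign to each flat the Killing form with the same value and exterior derivative at $x$ as the restriction of $\beta$. Second derivatives of $\beta$ are linear combinations of first derivatives of $S\beta$. So (\ref{local}) gives
\begin{equation}\label{killing}
\eta^v-\eta^{v'}=J_x(\eta^v-\eta^{v'})+O(\delta^2)\quad\text{on the flats over }I_v\cap I_{v'},
\end{equation}
for every $x\in I_v\cap I_{v'}$.

Let $r_f$ denote the action on $V$ of the reflection in $f$. Define $P_f(\chi)$ to be $\frac12(1+r_f)$, $\frac12(1-r_f)$ or $0$, according as $|\chi_f|$ is $0$, $1$ or larger. If $\beta$ is smooth and $x\in f$, then by (\ref{rotate}) the $r_f$-invariant part of $J_x\beta$ has weight $0$ under $\lambda_f$, and the anti-invariant part has weights $\pm1$. By (\ref{killing}), Lemma \ref{cube} therefore applies for each $p\in N$, with $\varepsilon=O(\delta^2)$, to the functions
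$$G^v:=J_o\eta^v-\overline{J_o\eta^v},$$
where in this step the bar denotes the $T$-mean.

The means agree up to $O(\delta^2)$. Indeed, let $v,v'$ be neighbors in direction $i$. Up to $O(\delta^2)$, the difference of their means is invariant under the reflections in the $k-1$ facets which contain both. So it equals $b\,dx_i+O(\delta^2)$ for some $b=b(p)$. By (\ref{rotate}), $\overline{\eta^v(\partial_i)}$ vanishes on $x_i=v_i$, and similarly for $v'$. Hence
$$\int_0^{\pi/2}\overline{D_{ii}}\,dx_i=\pm2b+O(\delta^2)$$
whenever $|x_l-v_l|\leq\pi/3$ for $l\neq i$. As the edge varies among those in direction $i$, these boxes cover the $(k-1)$-cube, and all contain its center. So the integral is constant up to $O(\delta^2)$. Its mean is zero by the definition of $\bar c_i$. Thus $b=O(\delta^2)$.

A function in the image of $P_v$ is a combination of the forms $e^{\pm\sqrt{-1}\theta_i}dy_i$ and $e^{\sqrt{-1}(\pm\theta_i\pm\theta_l)}(y_i\,dy_l-y_l\,dy_i)$, with coefficients depending on $T_v'\times N$. These are the restrictions to the flats of $dw_i$ and $w_i\,dw_l-w_l\,dw_i$, possibly with conjugated variables. So we may regard $P_v(G^v-G^{v^*})$ as a smooth $1$-form on $M_v$ and subtract it from $\eta^v$. The resulting forms still satisfy (\ref{local}). By Lemma \ref{cube} and (\ref{killing}), their restrictions to the flats agree up to $O(\delta^2)$ on overlaps. Patching them with the $\psi_v$ gives a smooth form $\eta=O(\delta)$ on $M$ with $S\eta=D+O(\delta^2)$ on all flats.

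Let $\xi_1$ be $g$-dual to $\eta$, and put $g_1:=\varphi_{\xi_1}^*g=g-\mathcal L_{\xi_1}g+O(\delta^2)$. We have $(\mathcal L_{\xi_1}g)(\partial_i,\partial_l)=(S\eta)_{il}-2\eta(\nabla_{\partial_i}\partial_l)$. Hence
\begin{equation}\label{tangential}
g_1(\partial_i,\partial_l)=\bar c_i\delta_{il}+O(\delta^2).
\end{equation}

\medskip\noindent
\emph{Step 3: The gradients almost commute.}
In Steps 3 and 4 gradients and inner products refer to $g_1$, which has $sec\geq0$. The constants $c_i$ remain those of $g$. Since $g_1=g+O(\delta)$, Lemma \ref{basic} holds for $g_1$. With (\ref{tangential}) and Lemma \ref{base}(2) it gives
$$\langle dx_i,dx_l\rangle=b_i\delta_{il}+h_{il},\qquad h_{il}=O(\delta^2),$$
where $b_i=1/c_i+O(\delta^{9/8})$ is a function on $N$.

Apply (\ref{formula}) to $X=\nabla x_i$ and $V=\nabla x_l$, where $i\neq l$. The functions $Xb_l$, $Vb_i$ and $\langle\nabla b_i,\nabla b_l\rangle$ are smooth on $F\times N$ and are $O(\delta^{17/8})$. Therefore
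$$\tfrac34|[X,V]|^2\leq h+O(\delta^{17/8})+O(\delta^3)s^{-3},\qquad
h:=\frac{\partial_i^2h_{ll}}{2c_i^2}+\frac{\partial_l^2h_{ii}}{2c_l^2}-\frac{\partial_i\partial_lh_{il}}{c_ic_l}.$$
The smooth field $[\nabla\rho_i,\nabla\rho_l]$ is $O(\delta)$ and equals $\sin2x_i\sin2x_l\,[X,V]+O(\delta^2)$. So (\ref{layer}), with $a=2$ and $b=1/8$, shows that
$$h-\tfrac38|[\nabla\rho_i,\nabla\rho_l]|^2\geq-O(\delta^{17/8})$$
everywhere. As $h$ has mean zero, $[\nabla\rho_i,\nabla\rho_l]=O(\delta^{17/16})$.

From now on we write $\approx$ for equality up to $O(\delta^{17/16})$. We have shown that the fields $W_i:=U_i-c_i\nabla\rho_i=O(\delta)$ satisfy
\begin{equation}\label{closedW}
W_i\rho_l\approx0,\qquad[U_i,W_l]\approx[U_l,W_i].
\end{equation}

\medskip\noindent
\emph{Step 4: Correction transverse to the flats.}
We construct a vector field $\xi_2=O(\delta)$ with
\begin{equation}\label{primitive}
[U_i,\xi_2]\approx W_i,\qquad\xi_2\rho_i\approx0\qquad\text{for all }i.
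\end{equation}
On $M_v$ put $V_i:=W_i/u_i=E_i-\frac{c_i}2\nabla|w_i|^2$. By (\ref{closedW}), $V_i|w_l|^2\approx0$ and $[E_i,V_l]\approx[E_l,V_i]$.

Let $m_t$ be the scaling $w\mapsto tw$. If a vector field $Y$ vanishes on $\{w=0\}$, then $m_t^*Y$ extends smoothly to $t=0$. The limit $Y_0$ is the linear part of the $w$-component of $Y$. The operator
$$HY:=\int_0^1(m_t^*Y-Y_0)\frac{dt}t$$
commutes with each $[E_i,\cdot]$ and satisfies $H[E,Y]=Y-Y_0$. The $w_l$-component of $(V_i)_0$ has the form $B_lw_i$ with a real $2\times2$ matrix $B_l$, and $B_i$ is symmetric by the formula for $V_i$. Hence $V_i|w_l|^2\approx0$ for all $l$ implies $(V_i)_0\approx0$. For $\xi^v:=H(\sum_lV_l)$ we obtain
$$[E_i,\xi^v]\approx H[E,V_i]\approx V_i,\qquad\xi^v|w_i|^2\approx0.$$
So $\xi^v$ solves (\ref{primitive}) on $M_v$.

Lemma \ref{fields} applies to the differences $\xi^v-\xi^{v'}$. By its first part we may use Lemma \ref{cube} for the mean zero parts $G^v$ of the $(\xi^v)^o$. Here $V=\mathfrak t\oplus T_pN$, and $P_f(\chi)$ is the identity if $\chi_f=0$ and zero otherwise. The sum of $P_v(G^v-G^{v^*})$ and the $T$-mean of $(\xi^v)^o$ depends only on $T'_v\times N$. It therefore defines a smooth vector field on $M_v$ which commutes with the $U_i$ and annihilates the $\rho_i$. We subtract it from $\xi^v$. By Lemmas \ref{cube} and \ref{fields}(2), the resulting solutions of (\ref{primitive}) agree on overlaps up to $O(\delta^{17/16})$. Patching them gives $\xi_2$.

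Put $g_2:=\varphi_{\xi_1+\xi_2}^*g=g_1-\mathcal L_{\xi_2}g_1+O(\delta^2)$. We have $g_1(U_i,\cdot)=c_i\,d\rho_i+g_1(W_i,\cdot)$, and so
$$(\mathcal L_{\xi_2}g_1)(U_i,\cdot)=c_i\,d(\xi_2\rho_i)+g_1([U_i,\xi_2],\cdot)+O(\delta^2)\approx g_1(W_i,\cdot).$$
Hence $g_2(U_i,\cdot)\approx c_i\,d\rho_i$. Dividing by $\sin 2x_i$ gives $g_2(\partial_i,\cdot)\approx c_i\,dx_i$. In particular the constants of $g_2$ are $\approx c_i$, and the first part of $\Omega(g_2)$ is $O(\delta^{17/16})$.

\medskip\noindent
\emph{Step 5: The projection to $N$.}
Apply (\ref{formula}) for $g_2$ to $X=\nabla x_i\approx\partial_i/c_i$ and $V=\nabla(u\circ\pi)$, where $u$ is a function on $N$. Now $A\approx1/c_i$ and $Q\approx0$, so
$$\partial_i^2B\geq-O(\delta^{17/16})s^{-3}.$$
Also $\partial_i^2B=O(\delta)$, since $g_2=g+O(\delta)$. By (\ref{layer}) with $b=1/64$ and by (\ref{mean}), $\partial_i^2B=O(\delta^{65/64})$. As $B$ is periodic, it is constant on each flat up to $O(\delta^{65/64})$.

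The flats of $\theta$ and $\theta\lambda_f(t)$ intersect, so any two flats in $Z\times\{p\}$ are joined by a chain of at most $2k$ such steps. Thus $B=|\pi^*du|^2$ is constant on $Z\times\{p\}$ up to $O(\delta^{65/64})$. This bounds the second part of $\Omega(g_2)$ and finishes the proof.
\end{proof}

\section{Openness and closedness}\label{openclosed}

We now prove Theorem \ref{rigidity}. Openness follows from Proposition \ref{step} by Moser's iteration with smoothing \cite{M61}.

\begin{proposition}
$\mathcal C_\alpha$ is open in $\mathcal R_{sec\geq0}(M)$.
\end{proposition}

\begin{proof}
Let $g_0$ be adapted and nonnegatively curved, and let $g_1\in\mathcal R_{sec\geq0}(M)$ be close to $g_0$. Choose smoothing operators $\Sigma_R$ on vector fields with
$$\|\Sigma_R\xi\|_m\leq CR^{m-l}\|\xi\|_l,\qquad\|\xi-\Sigma_R\xi\|_l\leq CR^{l-m}\|\xi\|_m\qquad(l\leq m).$$
Put $t:=1+\kappa/2$ and $R_{n+1}:=R_n^t$, with $R_1\geq2$ to be chosen. Put $b:=1+(d+1)/(t-1)$ and $r:=2tb+4$.

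As long as $g_n\in\mathcal U_d$, let $\xi_n$ be given by Proposition \ref{step}, and set $\zeta_n:=\Sigma_{R_n}\xi_n$ and $g_{n+1}:=\varphi_{\zeta_n}^*g_n$. For $m\geq d$ we have
$$1+\|g_{n+1}\|_m\leq C_m(1+\|g_n\|_m+\|\zeta_n\|_{m+1})\leq C_m'R_n^{d+1}(1+\|g_n\|_m).$$
Hence $\|g_n\|_m\leq C_mR_n^b$. Here and below, the constants depend on bounds for finitely many derivatives of $g_1$, but not on $n$ or $R_1$.

We show by induction that $g_n\in\mathcal U_d$ and $\|\Omega(g_n)\|_d\leq R_n^{-r}$. If this holds up to $n$, then $\zeta_n$ and $g_{n+1}-g_n$ are bounded by $CR_n^{-tb-2}$ in $C^0$ and by $C_mR_n^{tb}$ in $C^{2m}$. By interpolation,
\begin{equation}\label{summable}
\|\zeta_n\|_m+\|g_{n+1}-g_n\|_m\leq C_mR_n^{-1}.
\end{equation}
Summing these estimates for $m=d$ gives $g_{n+1}\in\mathcal U_d$, provided $R_1$ is large and $\|g_1-g_0\|_d\leq\varepsilon_0/2$. Comparing the flows of $\xi_n$ and $\zeta_n$, we find
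$$\|\Omega(g_{n+1})\|_0\leq CR_n^{-r(1+\kappa)}+C\|\xi_n-\zeta_n\|_1\leq CR_n^{-r(1+\kappa)}+C_mR_n^{d+1+b-m}.$$
Also $\|\Omega(g_{n+1})\|_m\leq C_mR_n^{tb}$. For a fixed large $m$, interpolation gives $\|\Omega(g_{n+1})\|_d\leq CR_n^{-r(1+3\kappa/4)}$. This is at most $R_{n+1}^{-r}$ if $R_1$ is large.

The choice of $R_1$ involves only finitely many derivatives of $g_1$, and the induction starts if $g_1$ is close enough to $g_0$. By (\ref{summable}), which then holds for all $m$, the compositions of the flows converge smoothly to a diffeomorphism $\varphi$. It satisfies $\Omega(\varphi^*g_1)=0$.
\end{proof}

Let $h$ be an adapted metric with $sec\geq0$. We apply Lemmas \ref{basic} and \ref{base} with $\delta=0$. The flats are totally geodesic, and along them the $\partial_i$ are parallel and orthogonal, of length $\sqrt{c_i}$. The horizontal lift of $Y\in TN$ is $\tilde Y=Y+\mathcal A(Y)$ for a $\mathfrak t$-valued $1$-form $\mathcal A$ on $N$. It is parallel along the flats, by the identity $2\nabla_XV=\nabla Q+[X,V]$ for $X=\nabla\rho_i$ and $V=\nabla(u\circ\pi)$.

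\begin{lemma}\label{bounds}
Let $h$ be adapted with $0\leq sec\leq\Lambda$, diameter at most $\Lambda$ and injectivity radius at least $1/\Lambda$.
\begin{enumerate}
\item The numbers $c_i^{\pm1}$ and the $j\times j$ minors of $\alpha$ are bounded in terms of $\Lambda$, $k$ and $\dim M$.
\item The volume density $J$ of the fibers $Z\times\{p\}$, relative to the submersion metric on $Z$, has a positive lower bound which depends only on $\Lambda$, $\alpha$ and $\dim M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $\sqrt{c_i}\,x_i$ is $1$-Lipschitz, and $\partial_i$ is tangent to closed geodesics of length $2\pi\sqrt{c_i}$. This bounds $c_i^{\pm1}$.

Consider the orbit $O:=\Phi(o,T,p)$. A sufficiently short loop in $O$ lies in a contractible ball contained in $I^\circ\times T\times N$. Hence it is contractible in the torus $O$. By Gromov's systolic inequality $\mathrm{sys}^m\leq C_m\mathrm{vol}$ for Riemannian $m$-tori \cite{G83}, the volume of $O$ is bounded below.

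The action field of $\lambda_f$, $f=(i,\epsilon)$, is a Jacobi field along the geodesics tangent to $\partial_i$. It vanishes over $f$, where its derivative has length $\sqrt{c_i}$ by (\ref{rotate}). So its length on $O$ is bounded. For a set $\mathcal E$ of $2k-j$ facets, the homomorphism $\prod_{f\in\mathcal E}\lambda_f:T^{2k-j}\to T$ has degree $\pm\det(\alpha_f)_{f\notin\mathcal E}$. Hence $|\det(\alpha_f)_{f\notin\mathcal E}|\cdot\mathrm{vol}(O)$ is bounded above, and (1) follows.

(2) The function $\tau:=\sqrt{c_i}\,x_i$ is the distance from the codimension two submanifold $\{x_i=0\}$, which has no focal points before $\ell:=\sqrt{c_i}\,\pi/2$. By Riccati comparison, its second fundamental form is bounded, and so is $\mathrm{Hess}\,\tau$ at a definite distance from both ends of $(0,\ell)$. The same applies to $\{x_i=\pi/2\}$. Expanding Jacobi fields near the two ends, we see that
$$\mathrm{div}_h\partial_i-\frac1{x_i}+\frac1{\pi/2-x_i}$$
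is bounded. This also holds for the submersion metric, so $\partial_i\log J$ is bounded. Thus the values of $J$ on a flat are uniformly comparable. By the chains of flats used in Step 5 above, so are its values on $Z\times\{p\}$. The lower bound for $\mathrm{vol}(O)$ now gives (2).
\end{proof}

Part (1) is the last assertion of Theorem \ref{rigidity}. It remains to prove the following.

\begin{proposition}
$\mathcal C_\alpha$ is closed in $\mathcal R_{sec\geq0}(M)$.
\end{proposition}

\begin{proof}
Let $g_n\to g$, and let $\varphi_n$ be diffeomorphisms such that $h_n:=\varphi_n^*g_n$ is adapted. Denote the data of $h_n$ on $N$ by $\gamma_n$ and $\mathcal A_n$. Lemma \ref{bounds} applies with a uniform $\Lambda$. Choose $p\in N$ and a $\gamma_n$-orthonormal basis $Y_1,\dots,Y_r$ of $T_pN$. All bounds below are uniform in $n$ and in these choices.

For each vertex $v$ define $\sigma_v:T\to(TM)^{\oplus(k+r)}$ by
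$$\sigma_v(\theta):=d\varphi_n(\partial_1,\dots,\partial_k,\tilde Y_1,\dots,\tilde Y_r)\big|_{(v,\theta,p)}.$$
These maps are bounded in $C^0$. They are obtained from each other by following geodesics and parallel transport of $g_n$, hence by composition with maps which are bounded in $C^\infty$. Let $v\in f$. By (\ref{rotate}), the circle $\lambda_f$ moves only the entry $\partial_i$ of $\sigma_v$, and the derivative of this entry at $\theta$ is its value at $\theta\lambda_f(\sqrt{-1})$. So a $C^m$-bound for all $\sigma_v$ gives a $C^m$-bound for their derivatives along all $\lambda_f$, that is, a $C^{m+1}$-bound. Hence the $\sigma_v$ are bounded in $C^\infty$.

In the chart $M_v$ we have
$$\varphi_n(w,\theta',p)=\exp^{g_n}\sum_i\pm\Big(\mathrm{Re}\,w_i\cdot\sigma_v^i(\theta')+\mathrm{Im}\,w_i\cdot\sigma^i_v\big(\theta'\lambda_{f_i}(\sqrt{-1})\big)\Big),$$
where $\sigma_v^i$ is the $i$-th entry and $f_i\ni v$ has index $i$. The fields $d\varphi_n(\tilde Y_b)$ are parallel along the geodesics in this formula. Therefore the normal exponential map of the fiber,
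$$\Psi_n:Z\times\R^r\to M,\qquad\Psi_n(z,u):=\exp^{g_n}\Big(\sum_bu_b\,d\varphi_n\big(\tilde Y_b(z,p)\big)\Big),$$
is bounded in $C^\infty$ for $|u|\leq1$. By Lemma \ref{bounds}(2), its Jacobian is bounded below on $Z\times\{|u|\leq\varepsilon\}$ for a uniform $\varepsilon>0$.

For the metric $\Psi_n^*g_n$ the projection to $u$ is a Riemannian submersion. Its base metric is $\gamma_n$ in normal coordinates, and its horizontal distribution is given by $\mathcal A_n$ in radial gauge. So the curvature of $\gamma_n$ and the form $d\mathcal A_n$ are bounded with all covariant derivatives. The diameter of $\gamma_n$ is bounded. Its volume is bounded below, because the fibers have bounded volume.

We may compose $\varphi_n$ with diffeomorphisms of $N$ and with maps $(z,p)\mapsto(\theta(p)z,p)$, where $\theta:N\to T$, since these preserve adaptedness. By the Cheeger--Gromov compactness theorem we may thus assume, after passing to a subsequence, that $\gamma_n$ converges smoothly. By Hodge theory, $\mathcal A_n$ differs from a form bounded in $C^\infty$ by the logarithmic derivative of a map $N\to T$. So we may assume that $\mathcal A_n$ converges as well.

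Now $\varphi_n^{-1}\Psi_n$ is given by horizontal lifts of $\gamma_n$-geodesics. For small $|u|$, this map and its local inverses are therefore bounded in $C^\infty$. Since $p$ was arbitrary, the $\varphi_n$ are bounded in $C^\infty$ with Jacobians bounded below. A subsequence converges to a local diffeomorphism $\varphi$. This is a covering homotopic to a diffeomorphism, hence a diffeomorphism. The metric $\varphi^*g=\lim h_n$ is adapted.
\end{proof}

\section{Proof of the main theorem}

Let $Z$ be one of the manifolds in Proposition \ref{examples}, with its sequence $\alpha_1,\alpha_2,\dots$ of admissible systems. Let $N$ be closed and nonnegatively curved, and put $M:=Z\times N$. The sets $\mathcal C_{\alpha_l}$ are invariant under diffeomorphisms and contain product metrics. By Theorem \ref{rigidity} they define nonempty open and closed subsets $\mathcal D_l\subset\Mod(M)$.

Since the largest minor of $\alpha_l$ tends to infinity, the same theorem shows that each point of $\Mod(M)$ lies in only finitely many $\mathcal D_l$. A connected set which meets $\mathcal D_l$ is contained in it. So every connected set meets only finitely many $\mathcal D_l$, and $\Mod(M)$ has infinitely many connected components. For $Z=S^2\times S^2\times S^3$ this is part (1).

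For part (2), let $N_0$ be closed and nonnegatively curved with fundamental group $\Gamma$. Take $M=Y_{a,b}\times S^3\times N$, where $N=N_0$ or $N=N_0\times S^m$ with $m\geq2$. By the Gysin sequence $H^4(Y_{a,b};\Z)\cong\Z_{ab}$. So the cohomology of $M$ has $a$-torsion, where the prime $a$ can be arbitrarily large. This gives infinitely many cohomology rings for $n=\dim N_0+10$ and for every $n\geq\dim N_0+12$.

For trivial $\Gamma$ the dimensions $9$ and $11$ remain. Here we take $B_{a,b}\times S^3$ and $B_{a,b}\times S^3\times S^2$, whose cohomology is torsion free. With coefficients in $\Z_q$, for an odd prime $q$, the even cohomology is generated by classes $\mathsf x,\mathsf y,\mathsf e$ of degree two, and by a further class $\mathsf z$ in the second case. The relations are
$$\mathsf x^2=\mathsf y^2=\mathsf z^2=0,\qquad\mathsf e^2=2ab\,\mathsf x\mathsf y.$$
A class of degree two and square zero with nonzero $\mathsf e$-coefficient must be a multiple of $\mathsf e$. So $H^2$ is spanned by classes of square zero exactly if $q$ divides $ab$. Again we obtain infinitely many rings.

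Finally let $\Gamma=\Z_2$. Divide the simply connected examples $M=Z\times N$ above by the involution $\iota$ of Proposition \ref{examples}. Lifting metrics to the universal cover gives a continuous map $\Mod(M/\iota)\to\Mod(M)$. The product metrics are $\iota$-invariant, so the image meets every $\mathcal D_l$. Hence $\Mod(M/\iota)$ has infinitely many connected components. Since $\iota$ is isotopic to the identity, $M/\iota$ and $M$ have the same cohomology ring after inverting $2$. The arguments above used only odd primes, so they still give infinitely many rings in each dimension $n\geq9$. \qed

\begin{remark}
Our argument gives no simply connected examples in dimensions $4$, $5$, $6$ or $8$. In particular, it does not allow us to replace $S^2\times S^2\times S^3$ by $S^2\times S^3$ or $S^2\times S^2$ in part (1). For the descriptions of these two manifolds as torus quotients of $S^3\times S^3$, the two weights of at least one sphere are linearly dependent, so the weights are not admissible.
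\end{remark}

\end{document}
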